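\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Av}{\mathsf A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Pra}{\mathrm{Pr}}

\begin{document}
\title{Do hydrodynamic limits of a monoatomic gas satisfy\\ the minimum entropy principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second law of thermodynamics is not the only entropy condition that the Euler equations inherit from kinetic theory. We prove that every Young measure generated by uniformly bounded solutions of the three-dimensional hard-sphere Boltzmann equation satisfies a family of renormalized entropy inequalities, up to a defect carried by layers in which the gas is far from equilibrium. Tadmor's minimum entropy principle follows for sequences of small amplitude, and for weak solutions whose strong layers are classical shocks. The reason is that the Prandtl number of hard spheres exceeds $1/2$. The proof also applies to vanishing viscosity limits of heat-conducting gases above this Prandtl number. Finally, we construct weak solutions that conserve energy and entropy locally but are not generated by bounded sequences of either kind.
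\end{abstract}

\section{Introduction}

In several space dimensions the equations of gas dynamics have far too many admissible solutions. A natural response is to keep only those that arise from a more fundamental description of the gas. This paper identifies a restriction that such solutions obey and that does not follow from the usual entropy inequality.

We consider the complete Euler system of a monoatomic gas,
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\rho+\Div(\rho u)&=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p&=0,\\
\partial_tE+\Div((E+p)u)&=0,
\end{aligned}
\end{equation}
on $(0,T)\times\T^3$. Pressure, energy and specific entropy are
\[
p=\rho\theta,\qquad E=\tfrac12\rho|u|^2+\tfrac32\rho\theta,\qquad s=\log(\theta^{3/2}/\rho).
\]
We abbreviate \eqref{euler} as $\partial_tV+\Div F(V)=0$, with $V=(\rho,\rho u,E)$. A Young measure $\nu$ is a \emph{measure-valued solution} if $\partial_t\langle\nu,V\rangle+\Div\langle\nu,F\rangle=0$. For a function $Z$ of one variable, put
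\[
\sigma_Z=\partial_t\langle\nu,\rho Z(s)\rangle+\Div\langle\nu,\rho uZ(s)\rangle,
\]
and write $\sigma$ when $Z(s)=s$. The solution is \emph{admissible} if $\sigma\ge0$.

For incompressible flow, every admissible measure-valued solution is generated by weak solutions \cite{SW}. This fails for compressible flow \cite{CFKW,MW}. Gallenm\"uller and Wiedemann \cite{GW} gave necessary conditions and sufficient conditions of Jensen type for the isentropic monoatomic gas. Their motivation was to discard solutions that come neither from weak solutions nor from vanishing viscosity. Jensen inequalities, however, hold trivially for Dirac masses. They cannot discard any of the weak solutions produced by convex integration \cite{DLS}.

One candidate for a stronger condition is $\sigma_Z\ge0$ for nonlinear increasing $Z$, that is, for the generalized entropies of Harten \cite{Ha}. It yields Tadmor's \emph{minimum entropy principle} \cite{Ta}: the specific entropy never drops below its initial infimum. This principle is a standard requirement on numerical schemes, and it is built into several concepts of measure-valued solution \cite{BF1,BFH}. Its known derivations use artificial regularizations or exclude heat conduction. With Fourier's law, nonlinear $Z$ are incompatible with the dissipation \cite{HFM}, and the minimum principle is false; see \cite[Section~2.3]{GP}. Accordingly, B\v rezina and Feireisl \cite{BF2} dropped the renormalization in order to include physical vanishing viscosity limits. We show that it returns in the limit.

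Our starting point is the Boltzmann equation for hard spheres,
\begin{equation}\label{boltz}
\partial_tf_\eps+v\cdot\nabla f_\eps=\frac1\eps Q(f_\eps,f_\eps),\qquad
Q(f,f)=\iint|v-v_*|(f'f_*'-ff_*)\dd\omega\dd v_*.
\end{equation}
Here $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\omega$, and $\dd\omega$ is the uniform probability measure on $\mathbb S^2$. Write $V_f=\int(1,v,\frac12|v|^2)f\dd v$, and let $M_f$ be the Maxwellian with these moments. Fix positive constants $\eta$ and $C_m$, $m\in\mathbb N$, and set
\begin{equation}\label{class}
\K=\Big\{f:\ 0\le f(v)\le C_m(1+|v|)^{-m}\text{ for all }m,\quad \int f\dd v\ge\eta\Big\}.
\end{equation}
A \emph{bounded kinetic sequence} consists of solutions of \eqref{boltz}, with $\eps\to0$, that take values in $\K$ and satisfy the local $H$-theorem; see Section~\ref{sec:mv}. As in \cite{GW}, we thus exclude vacuum and concentrations. We assume no regularity and no compactness.

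For $\delta>0$, a \emph{layer measure at level $\delta$} is a weak* limit point
\begin{equation}\label{layer}
\lambda=\lim\frac1\eps\mathbf 1_{\Sigma_\eps},\qquad
\Sigma_\eps=\{(t,x):\ \|f_\eps-M_{f_\eps}\|_{L^1_v}>\delta\}.
\end{equation}
A strong shock has thickness of order $\eps$, so it contributes a surface measure to $\lambda$. Regions close to local equilibrium contribute nothing, however much entropy they produce. Our first result is the following. The compact interval $I$ in it contains all values of $s$ allowed by \eqref{class}.

\begin{theo}\label{main}
There are $\delta,C>0$, depending only on $\K$, with the following property. Let $\nu$ be generated by the moments of a bounded kinetic sequence, and let $\lambda$ be a layer measure of this sequence at level $\delta$. Then $\nu$ is an admissible measure-valued solution, $\lambda\le C\sigma$, and
\begin{equation}\label{mainineq}
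\sigma_Z\ge-C\Lip(Z)\,\lambda\qquad\text{in }(0,T)\times\T^3
\end{equation}
for every Lipschitz function $Z\colon I\to\R$ such that $e^{s/10}Z'(s)$ is nonnegative and nonincreasing.
\end{theo}

Neither $\delta$ nor $C$ depends on the curvature of $Z$. We may therefore use functions with a corner, which gives our second result.

\begin{theo}\label{minimum}
In Theorem~\ref{main}, suppose that $f_\eps(0)$ converges in $L^1(\T^3\times\R^3)$ to a local Maxwellian whose specific entropy is at least $\underline s$. Then, for a.e.~$t$,
\begin{equation}\label{quant}
\int_{\T^3}\langle\nu_{(t,x)},(\underline s-s)_+\rangle\dd x\le C\lambda\big((0,t)\times\T^3\big).
\end{equation}
Suppose in addition that one of the following holds:
\begin{itemize}
\item[(a)] $\lambda=0$. This is the case if $\|f_\eps-M_*\|_{L^\infty_{t,x}L^1_v}\le\delta'$ for a Maxwellian $M_*\in\K$, where $\delta'>0$ depends only on $\K$.
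\item[(b)] $\nu$ is the Dirac mass at a weak solution $V$, and $\lambda$ is concentrated on a countably $\mathcal H^3$-rectifiable set on which $V$ has strong one-sided traces.
\end{itemize}
Then $\sigma_Z\ge0$ for all $Z$ in Theorem~\ref{main}, and $s\ge\underline s$ on the support of $\nu_{(t,x)}$ for a.e.~$(t,x)$.
\end{theo}

Theorem~\ref{nsf} gives the same conclusions for bounded vanishing viscosity sequences with Prandtl number above $1/2$. These conditions do discard admissible solutions.

\begin{theo}\label{example}
For every sufficiently small $a>0$ there is a weak solution of \eqref{euler}, on a time interval $(0,T)$ with $T>1$, such that:
\begin{itemize}
\item $|(\rho,u,\theta)-(1,0,1)|\le Ca$ and $\sigma=0$;
\item its initial datum has constant entropy $s_0$ and is attained strongly;
\item $s\le s_0-a$ on half of the torus for a.e.~$t>1$.
\end{itemize}
Its Dirac measure is not generated by any bounded kinetic sequence, whatever the constants in \eqref{class}. Nor is it generated by any sequence covered by Theorem~\ref{nsf}.
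\end{theo}

For the complete system, generation by admissible weak solutions therefore does not imply generation by bounded physical approximations.

\begin{rem}
The derivation of $\sigma\ge0$ from the $H$-theorem is classical \cite{BG}. Convergence theorems for \eqref{boltz} concern smooth Euler flows \cite{Ca} or planar flows with shocks; see \cite{Yu,HWWY} and the recent preprints \cite{CKK,GD}. Those works identify a particular limit and prove the bounds they need. Here the bounds are assumed and the limit is arbitrary. We know of no earlier derivation of a minimum entropy principle for such limits.
\end{rem}

\begin{rem}
Suppose that the initial entropy is zero and that (a) or (b) holds. Then $p\ge\rho^{5/3}$ on the support of $\nu$. The density and momentum thus solve the isentropic system of \cite{GW} with an additional \emph{nonnegative} pressure $\langle\nu,p-\rho^{5/3}\rangle$. The isentropic energy that has been lost is $3/2$ times the integral of this pressure.
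\end{rem}

A formal calculation explains the mechanism. Let $\mu$ and $\kappa$ be the viscosity and the heat conductivity, let $k=\frac25\kappa$, and let $\Pra=\mu/k$ be the Prandtl number. Since $s=\frac52\log\theta-\log p$, heat conduction contributes to the entropy equation both a diffusion of $s$ and a term $k\Delta\log p$ without sign. In nearly incompressible flow $\Delta p\approx\rho(|\Omega|^2-|S|^2)$, where $S$ and $\Omega$ are the strain and rotation tensors. Adding viscous heating gives
\[
\rho(\partial_t+u\cdot\nabla)s\approx k\Delta s+\frac1\theta\big((2\mu-k)|S|^2+k|\Omega|^2\big).
\]
The source is nonnegative if $\Pra\ge1/2$. The same value appears in Mack's study of the viscous potential vortex \cite{Ma}.

The proof has four steps. First, we average the gas over a large but fixed number of mean free paths, and derive the laws of Newton and Fourier with remainders controlled by the dissipation. This uses a commutator estimate as in \cite{CET} and a Korn inequality for local Maxwellians, in the spirit of \cite{DV,Gu}; see also \cite{Le}. Secondly, we replace the derivative of a function with a corner by a weight $\psi$ that solves a backward advection--diffusion equation. Thirdly, we bound higher derivatives of $\psi$ by the dissipation weighted with $\psi$ itself. These estimates are of Bernstein type and are related to the adjoint method of Evans \cite{Ev}. In the last step we combine the entropy balance with the divergence of the momentum equation. Extracting pressure information in this way is familiar from \cite{Li}.

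The main difficulty is that the error in Fourier's law is \emph{linear} in the distance from equilibrium, while the heating is quadratic. A direct renormalization multiplies this error by $Z''$, which is unbounded in the regime of interest. With the weight $\psi$, the error can instead be transferred to $\nabla^3\psi$, and the heating dominates that term.

Section~\ref{sec:pre} collects facts about the collision operator, including a lower bound for $\Pra$. The averaged equations are derived in Section~\ref{sec:ce}, and Section~\ref{sec:mv} records the basic properties of the limit. Theorems~\ref{main} and~\ref{minimum} are proved in Section~\ref{sec:proof}, and Theorem~\ref{example} in Section~\ref{sec:ex}. Section~\ref{sec:nsf} treats vanishing viscosity and states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

The Maxwellian with state $V$ is $M_V=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$. The moments of functions in $\K$ lie in a compact convex set $\mathcal V$ of states with $\rho,\theta>0$. We take $I=s(\mathcal V)$.

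Let $\langle v\rangle=1+|v|$ and $L^1_m=L^1(\langle v\rangle^m\dd v)$. Its dual $X_m$ consists of the functions bounded by a multiple of $\langle v\rangle^m$. Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\K$ and on the orders of the moments and derivatives involved. Other dependences are shown by subscripts.

We write $\nabla$ for the spatial gradient, $\partial=(\partial_t,\nabla)$, and $D_t=\partial_t+u\cdot\nabla$. The trace-free symmetric part of $\nabla u$ is $S$, and its antisymmetric part is $\Omega$.

\subsection{The collision operator}

Put $[\phi]=\phi'+\phi_*'-\phi-\phi_*$ and
\[
\mathcal L_V\phi=-\iint|v-v_*|[\phi]M_V(v_*)\dd\omega\dd v_*.
\]
This operator is self-adjoint on $L^2(M_V\dd v)$, with quadratic form $\frac14\iiint|v-v_*|[\phi]^2M_VM_{V*}$. Its kernel is spanned by the collision invariants $1,v,|v|^2$, and it has a spectral gap \cite{CIP}. By translation and scaling, the gap is uniform for $V\in\mathcal V$. Let $P_V$ be the orthogonal projection onto the kernel.

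Boltzmann's entropy production satisfies
\[
\frac14\iiint|v-v_*|(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}
\ \ge\ d(f):=\iiint|v-v_*|\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2.
\]
Only $d$ will be used. It is bounded on $\K$.

\begin{lem}\label{hell}
For $f\in\K$ and every $m$,
\begin{gather}
\|\sqrt f-\sqrt{M_f}\|_{L^2}+\|f-M_f\|_{L^1_m}+\|Q(f,f)\|_{L^1_m}\le C\sqrt{d(f)},\label{h1}\\
d(f)\le C\|f-M_f\|_{L^1}^{5/6}.\label{h2}
\end{gather}
If $M=M_V$ with $V\in\mathcal V$, then
\begin{equation}\label{h3}
\int\langle v\rangle\Big(f\log\frac fM-f+M\Big)\dd v\le C\|\sqrt f-\sqrt M\|_{L^2}^{5/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $h=\sqrt f-\sqrt M$. H\"older's inequality and \eqref{class} give
\begin{equation}\label{interp}
\int\langle v\rangle^mh^2\dd v\le C\|h\|_{L^2}^{5/3}.
\end{equation}
Now \eqref{h3} follows from $r\log r-r+1\le C(\sqrt r-1)^2(1+\log_+r)$ and $\log_+(f/M)\le C\langle v\rangle^2$.

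For the other estimates take $M=M_f$. We have
\[
\sqrt{f'f_*'}-\sqrt{ff_*}=\sqrt{MM_*}\,[h/\sqrt M]+h'h_*'-hh_*.
\]
Hence $d(f)\le C\int\langle v\rangle h^2$. This proves \eqref{h2}, because $h^2\le|f-M|$.

For a collision invariant $\zeta$ we have $2\int\zeta\sqrt Mh=-\int\zeta h^2$. The spectral gap and \eqref{interp} therefore yield
\[
\|h\|_{L^2}\le C\sqrt{d(f)}+C\|h\|_{L^2}^{5/3}.
\]
To bound the first term of \eqref{h1}, it remains to show that $d(f_j)\to0$ forces $\|h_j\|_{L^2}\to0$.

The bound on $Q$ in \eqref{h1} is the Cauchy--Schwarz inequality, so $Q(f_j,f_j)\to0$ in $L^1$. The gain terms $Q^+(f_j,f_j)$ are bounded in $H^1(\R^3)$, since $f_j$ is bounded in every polynomially weighted $L^2$ space \cite{BD}. The collision frequencies $|\cdot|*f_j$ are uniformly Lipschitz and bounded below. Thus a subsequence of $f_j=(Q^+-Q)/(|\cdot|*f_j)$ converges in $L^1$. By Fatou's lemma its limit has $d=0$, so it is a Maxwellian, as required.

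The second term of \eqref{h1} is bounded by the first, again by Cauchy--Schwarz.
\end{proof}

Call a family $\phi=\phi_V(v)$ \emph{tame} if $V\mapsto\phi_V$ is $C^1$ with values in some $X_m$.

\begin{lem}\label{tame}
If $\phi$ is tame, so is $\hat\phi:=(\mathcal L_V+P_V)^{-1}(1-P_V)\phi$.
\end{lem}

\begin{proof}
For $m>2$, the semigroup of the linearized hard-sphere operator decays exponentially on the functions in $L^1_m$ with zero mass, momentum and energy. This is the spatially homogeneous case of \cite[Theorem~4.2]{GMM}. By duality, $(\mathcal L_V+P_V)^{-1}$ is bounded on $X_m$. The bound is locally uniform in $V$, by translation and scaling. The explicit formulas show that $\mathcal L_V+P_V\colon X_m\to X_{m+1}$ depends smoothly on $V$. By the resolvent identity, its inverse is $C^1$ in $V$ as an operator from $X_m$ to $X_{m+2}$.
\end{proof}

With $\tilde v=v-u$, set $A=\tilde v\otimes\tilde v-\frac13|\tilde v|^2\mathbb I$ and $B=\frac12\tilde v(|\tilde v|^2-5\theta)$. For a smooth field of states,
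\begin{equation}\label{logM}
(1-P_V)(\partial_t+v\cdot\nabla)\log M_V=\frac{A:S}\theta+\frac{B\cdot\nabla\theta}{\theta^2}.
\end{equation}
The transport coefficients are
\[
\mu=\frac1{10\theta}\int A:\hat A\,M_V\dd v,\qquad
\kappa=\frac1{3\theta^2}\int B\cdot\hat B\,M_V\dd v,\qquad k=\frac25\kappa.
\]
By scaling, each is a positive constant times $\sqrt\theta$. Numerically $\Pra\approx0.66$. The classical primal and dual variational principles give a rigorous bound that suffices here.

\begin{lem}\label{prandtl}
For hard spheres, $\Pra\ge25\pi/128>1/2$.
\end{lem}

\begin{proof}
Take $(\rho,u,\theta)=(1,0,1)$, and let
\[
\mathcal D_j(\phi,\chi)=\frac14\iiint|v-v_*|^j[\phi]\cdot[\chi]MM_*,\qquad \mathcal D_j(\phi)=\mathcal D_j(\phi,\phi).
\]
The form $\mathcal D_0$ belongs to isotropic Maxwell molecules. Gaussian integration shows that $A$ and $B$ are its eigenfunctions, with eigenvalues $1/2$ and $1/3$. Their squared norms in $L^2(M\dd v)$ are $10$ and $15/2$.

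The increment $[A]$ is homogeneous of degree two in $v-v_*$, and $[B]=[A](v+v_*)/2$. Since $v-v_*$ and $v+v_*$ are independent under $MM_*$, we get
\[
\mathcal D_j(A)=5m_j,\qquad \mathcal D_j(B)=\tfrac52m_j,\qquad
m_j=2^j\,\frac{\Gamma((7+j)/2)}{\Gamma(7/2)}.
\]
Two applications of Cauchy--Schwarz give
\begin{align*}
10^2&=\mathcal D_1(A,\hat A)^2\le\mathcal D_1(A)\mathcal D_1(\hat A)=50m_1\mu,\\
\kappa^2&=\mathcal D_0(B,\hat B)^2\le\mathcal D_{-1}(B)\mathcal D_1(\hat B)=\tfrac{15}2m_{-1}\kappa.
\end{align*}
Thus $\Pra\ge2/(3m_1m_{-1})$, and $m_1m_{-1}=256/(75\pi)$.
\end{proof}

\section{A closure theorem in the spirit of Chapman--Enskog}\label{sec:ce}

In this section $f$ takes values in $\K$ and solves \eqref{boltz} with $\eps=1$. We write $z=(t,x)$, $V=V_f$ and $d=d(f)$. All balls lie in the domain of $f$ in $\R^4$, and $\Av_Rb(z)$ is the mean of $b$ over $B_R(z)$.

Fix a nonnegative even mollifier supported in $B_1$. For $L\ge1$, a bar denotes convolution with its rescaling to $B_L$. Put $U=\bar V$. In this section and in Section~\ref{sec:proof}, the fields $\rho,u,\theta,p,s$ are those of $U$. Define
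\[
o(z)^2=\frac1{|B_{2L}|}\int_{B_{2L}(z)}|V(z')-\Av_{2L}V(z)|^2\dd z',\qquad
n^2=\Av_{2L}d+\frac{o^2}{L^2}.
\]
The quantity $n$ acts as a local Knudsen number. The symbol $\E$ stands for any quantity of size
\[
\E=O(n/L)+O_L(n^2).
\]
Recall that constants without the subscript $L$ are independent of $L$.

\begin{theo}\label{closure}
The following statements hold.
\begin{itemize}
\item[(i)] $n\le C$, and $|\partial^jU|\le Cn$ for $j\ge1$.
\item[(ii)] For $R\ge2L$,
\begin{align}
n^2&\le C\Av_{2L}(d+|\nabla U|^2)+C_Ln^4,\label{korn}\\
n&\le C/R+CR^3(\Av_Rd)^{1/2}.\label{small}
\end{align}
\item[(iii)] There are smooth fields $\Pi$ and $q$ such that
\begin{equation}\label{balance}
\begin{gathered}
D_t\rho=-\rho\Div u,\qquad \rho D_tu+\nabla p=-\Div\Pi,\\
\tfrac32\rho D_t\theta+p\Div u=-\Pi:\nabla u-\Div q,
\end{gathered}
\end{equation}
and
\[
\Pi=-2\mu S+\E,\qquad q=-\kappa\nabla\theta+\E,\qquad \partial\Pi=\E,\qquad\partial q=\E.
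\]
Moreover,
\begin{equation}\label{burnett}
q+\kappa\nabla\theta=-D_tG-\Div\mathsf T+O_L(n^2),
\end{equation}
where $G=O_L(n)$ and $\mathsf T=b(U)S+\E$ are $C^1$ fields, and $b$ is a $C^1$ scalar function independent of $L$.
\item[(iv)] There is a smooth field $r=O_L(n^{5/3})$ with values in $\R^4$ such that
\begin{equation}\label{Hbar}
\rho D_ts+\Div(q/\theta)\ge\bar d+\partial\cdot r,
\end{equation}
provided $f$ satisfies the local $H$-theorem \eqref{H} below.
\end{itemize}
\end{theo}

\begin{proof}
Differentiating the mollifier gives $|\partial^jU|\le CL^{-j}o$, which proves (i). If $\Psi$ is a smooth function of the state with values in a Banach space, then
\begin{equation}\label{comm}
\partial^j\big(\overline{\Psi(V)}-\Psi(U)\big)=O\big(L^{-j}o(z)^2\big)\quad\text{on }B_L(z),\qquad j=0,1.
\end{equation}
To see this, subtract from $\Psi$ its affine Taylor polynomial at $\Av_{2L}V(z)$ and estimate the two terms separately.

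\medskip\noindent\textbf{Step 1: Rigidity of local Maxwellians.}
Write $\log M_V=\Lambda_0+\Lambda_1\cdot v+\Lambda_2|v|^2$. The map $V\mapsto\Lambda\in\R^5$ is smooth and bi-Lipschitz on $\mathcal V$. The coefficients of the cubic polynomial $(\partial_t+v\cdot\nabla)\log M_V$ are given by the constant coefficient operator
\[
\mathcal A\Lambda=\big(\partial_t\Lambda_0,\ \nabla\Lambda_0+\partial_t\Lambda_1,\ \nabla^{\rm sym}\Lambda_1+\partial_t\Lambda_2\,\mathbb I,\ \nabla\Lambda_2\big).
\]
Choose $\Theta\in C^1(\R)$ with bounded derivative such that $\Theta(M_V(v))=\log M_V(v)$ for $V\in\mathcal V$ and $|v|\le1$. For these velocities,
\[
(\partial_t+v\cdot\nabla)\Theta(f)=\Theta'(f)Q(f,f),\qquad \Theta(f)=\log M_V+O(|f-M_V|).
\]
Integrate against polynomials of degree at most three over $|v|\le1$. By \eqref{h1},
\begin{equation}\label{AL}
\mathcal A\Lambda=\partial\cdot g_1+g_2,\qquad |g_1|+|g_2|\le C\sqrt d.
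\end{equation}

Every smooth solution of $\mathcal A\Lambda=0$ on $\R^4$ is a polynomial of degree at most two. Indeed, the last two equations give $\Lambda_2=\Lambda_2(t)$ and $\Lambda_1=-\dot\Lambda_2x+\mathsf R(t)x+b_0(t)$ with $\mathsf R$ antisymmetric. The first two then give $\dot{\mathsf R}=0$ and $\partial_t^2\Lambda_1=0$, and determine $\Lambda_0$ up to a constant.

In particular, $\mathcal A$ is injective on homogeneous cubic polynomials. Hence each third derivative of $\Lambda$ is a fixed linear combination of second derivatives of $\mathcal A\Lambda$. We now use the inequality of Ne\v cas \cite{Ne},
\[
\|\Lambda-P\|_{L^2(B_1)}\le C\|\partial^3\Lambda\|_{H^{-3}(B_1)},
\]
in which $P$ is the $L^2$ projection onto polynomials of degree at most two. After rescaling, \eqref{AL} gives for the projection $P$ on $B_R(z)$
\begin{equation}\label{necas}
\Av_R|\Lambda-P|^2\le CR^2\Av_Rd,\qquad R\ge1.
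\end{equation}

\medskip\noindent\textbf{Step 2: Proof of (ii).}
Since $\Lambda$ is bounded, $|\partial P|\le C/R$ on $B_R(z)$. Restricting \eqref{necas} to $B_{2L}(z)$ proves \eqref{small}.

Now take $R=2L$, and put $d_*=(\Av_{2L}d(z))^{1/2}$. By \eqref{necas} and the equivalence of norms on polynomials,
\[
o(z)/L\le Cd_*+C\big(\Av_L|\partial P|^2(z)\big)^{1/2}.
\]
The mollifier is even, so $\partial\bar P=\partial P$. On $B_L(z)$ we deduce from \eqref{necas} and \eqref{comm} that
\[
\partial P=\partial\bar\Lambda+O(d_*)=\Lambda'(U)\partial U+O\big(d_*+o(z)^2/L\big).
\]
The conservation laws, together with \eqref{h1} and \eqref{comm}, give $\partial_tU=-\Div F(U)+O(d_*+o(z)^2/L)$ on the same ball. These three estimates imply \eqref{korn}.

\medskip\noindent\textbf{Step 3: Proof of (iii).}
Let $M=M_U$ and
\[
g=\bar f-M=\overline{f-M_V}+\big(\overline{M_V}-M_U\big).
\]
The function $g$ has zero mass, momentum and energy. By \eqref{h1} and \eqref{comm}, we have $g=O_L(n)$ and $\partial g=\E$ in every $L^1_m$.

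For tame $\phi$, put $\mathfrak m(\phi)=\int\phi_Ug\dd v$. Then $\mathfrak m(\phi)=O_L(n)$ and $\partial\mathfrak m(\phi)=\E$. The averaged conservation laws are \eqref{balance}, with $\Pi=\mathfrak m(A)$ and $q=\mathfrak m(B)$.

Expand $Q(f,f)(z')$ around the fixed Maxwellian $M(z)$ and average in $z'$. The quadratic term is bounded in $L^1_m$ by $C\|f(z')-M(z)\|_{L^1_{m+1}}^2$, whose average is $O_L(n^2)$. Thus
\[
(\partial_t+v\cdot\nabla)(M+g)=Q(M,g)+Q(g,M)+O_L(n^2)\quad\text{in }L^1_m.
\]
Test this with $\hat\phi_U$, which is allowed by Lemma~\ref{tame}. Using \eqref{logM}, we obtain
\begin{equation}\label{moment}
\mathfrak m(\phi)=-\int\hat\phi\Big(\frac{A:S}\theta+\frac{B\cdot\nabla\theta}{\theta^2}\Big)M\dd v-\int\hat\phi\,(\partial_t+v\cdot\nabla)g\dd v+O_L(n^2).
\end{equation}
The second integral is $\E$. By orthogonal invariance in $\tilde v$, the choices $\phi=A$ and $\phi=B$ give the formulas for $\Pi$ and $q$.

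For $\phi=B$, the product rule shows that the second integral equals $D_tG+\Div\mathsf T+O_L(n^2)$, where
\[
G=\mathfrak m(\hat B),\qquad \mathsf T=\mathfrak m(\hat B\otimes\tilde v).
\]
Finally, apply \eqref{moment} to $\phi=\hat B\otimes\tilde v$. The term containing $\nabla\theta$ vanishes by parity. The term containing $S$ is an orthogonally equivariant linear map from trace-free symmetric matrices to matrices. It is therefore a scalar multiple of $S$.

\medskip\noindent\textbf{Step 4: Proof of (iv).}
Keep $M=M(z)$ fixed and write
\[
-f\log f=-M\log M-(f-M)(1+\log M)-\Big(f\log\frac fM-f+M\Big).
\]
Multiply by $(1,v)$, integrate in $v$, and average in $z'$. The first term gives $(\rho,\rho u)(s+\text{const})$, and the second gives $(0,q/\theta)$. Call the last contribution $-r$. Since
\[
\|\sqrt{f(z')}-\sqrt{M(z)}\|_{L^2}\le C\sqrt{d(z')}+C|V(z')-U(z)|,
\]
estimate \eqref{h3} and Jensen's inequality give $r=O_L(n^{5/3})$. The mollified $H$-theorem is now \eqref{Hbar}.
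\end{proof}

\section{Kinetic sequences and measure-valued solutions}\label{sec:mv}

A bounded kinetic sequence is, more precisely, a sequence of distributional solutions $f_\eps\in C([0,T];L^1(\T^3\times\R^3))$ of \eqref{boltz}, with $\eps\to0$, such that $f_\eps(t,x,\cdot)\in\K$ almost everywhere and
\begin{equation}\label{H}
-\partial_t\int f_\eps\log f_\eps\dd v-\Div\int vf_\eps\log f_\eps\dd v\ge\frac{d(f_\eps)}\eps.
\end{equation}
The local conservation laws follow from the decay in \eqref{class}. The total entropy is continuous in time and uniformly bounded, so
\begin{equation}\label{total}
\int_0^T\!\!\int_{\T^3}d(f_\eps)\dd x\dd t\le C\eps.
\end{equation}

\begin{lem}\label{limit}
Let $\nu$ be generated by the moments of a bounded kinetic sequence. Then $\nu$ is an admissible measure-valued solution. Layer measures exist at every level $\delta$, and they satisfy $\delta^2\lambda\le C\sigma$ in $(0,T)\times\T^3$. If $f_\eps(0)\to M_{V_0}$ in $L^1$, then
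\begin{equation}\label{initial}
\operatorname*{ess\,lim}_{t\downarrow0}\int_{\T^3}\langle\nu_{(t,x)},|V-V_0(x)|^2\rangle\dd x=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{total} and Lemma~\ref{hell}, replacing $f_\eps$ by $M_{f_\eps}$ changes the conserved fluxes, the entropy and the entropy flux by $o(1)$ in $L^1$. Thus $\nu$ is a measure-valued solution, and $\sigma$ dominates every weak* limit of $d(f_\eps)/\eps$. The assertions about $\lambda$ follow from $\delta^2\mathbf 1_{\Sigma_\eps}\le Cd(f_\eps)$.

Suppose the data converge. The conservation laws give $\langle\nu_t,V\rangle\rightharpoonup V_0$ as $t\downarrow0$, and \eqref{H} gives $\int\langle\nu_t,\rho s\rangle\ge\int(\rho s)(V_0)$ for a.e.~$t$. The function $\rho s$ is uniformly concave on $\mathcal V$. Its Taylor expansion at $V_0(x)$ yields \eqref{initial}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

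We apply Theorem~\ref{closure} to $f(z,v)=f_\eps(\eps z,v)$. The domain is now $(0,T/\eps)\times(\R/\eps^{-1}\mathbb Z)^3$, and we suppress the index $\eps$. The length $L$ will be fixed in Proposition~\ref{key}.

Call a family of functions \emph{null} if, on each set $\{t_1\le\eps t\le t_2\}$ with $0<t_1<t_2<T$, it is bounded uniformly in $\eps$ and the mean of its absolute value tends to zero. By \eqref{total}, $d$ is null. Letting first $\eps\to0$ and then $R\to\infty$ in \eqref{small}, we see that $n$ is null.

We write $X\preceq X'$ if
\[
\limsup_{\eps\to0}\ \eps^3\!\int\chi(\eps z)(X-X')\dd z\le0
\qquad\text{for all }0\le\chi\in C_c^\infty((0,T)\times\T^3).
\]
We write $X\simeq X'$ if also $X'\preceq X$. These relations can be added and rearranged like ordinary inequalities. The domain has volume $T\eps^{-4}$, and therefore
\begin{equation}\label{rule}
X\text{ null}\quad\Longrightarrow\quad\partial X\simeq0\ \text{ and }\ \eps X\simeq0.
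\end{equation}
Every integration by parts below is an application of \eqref{rule}.

Set $y=-10e^{-s/10}$. Fix $N\ge1$ and a smooth function $\varpi\colon\R\to(0,1]$ with positive infimum. Let $\psi$ solve the backward parabolic problem
\begin{equation}\label{adjoint}
\rho D_t\psi+\Div(k\nabla\psi)=\eps N\rho\big(\psi-\varpi(y)\big),\qquad \psi|_{t=T/\eps-2L}=1,
\end{equation}
for $t>2L$. The maximum principle gives $\inf\varpi\le\psi\le1$. By Theorem~\ref{closure}(i) and interior Schauder estimates, all derivatives of $\psi$ are bounded uniformly in $\eps$ away from the final time. Multiplying \eqref{adjoint} by $\psi$ gives $\int|\nabla\psi|^2\dd z\le C_N\eps^{-3}$. By interpolation and the equation, all derivatives of $\psi$ of positive order are null.

The bounds just mentioned may depend on $N$ and $\varpi$, but they are used only to discard terms as $\eps\to0$. \emph{The constants in the estimates below are independent of $N$ and $\varpi$.}

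Put
\[
w=\log\psi,\qquad \xi=\nabla w,\qquad H=\nabla^2w,\qquad Y=|\xi|^6+|\xi|^2|H|^2+|H|^3+|\nabla H|^2.
\]

\begin{lem}\label{bernstein}
For every $\gamma>0$,
\begin{align}
\psi(|\xi|^4+|H|^2)&\preceq C\psi n^2,\label{four}\\
\psi Y&\preceq\gamma\psi n^2+C_\gamma\psi n^3.\label{six}
\end{align}
\end{lem}

\begin{proof}
Let $a=k/\rho$, $b=u+\nabla k/\rho$, and
\[
\mathcal P=\partial_t+b\cdot\nabla+a\Delta+2a\,\xi\cdot\nabla.
\]
If $X$ is smooth and both $X$ and $\nabla X$ are null, then \eqref{adjoint} gives
\begin{equation}\label{P}
\rho\psi\,\mathcal PX=\partial_t(\rho\psi X)+\Div\big(\rho u\psi X+k\nabla(\psi X)\big)-\eps N\rho(\psi-\varpi)X\simeq0.
\end{equation}
The equation for $w$ is
\begin{equation}\label{w}
\partial_tw+b\cdot\xi+a\operatorname{tr}H+a|\xi|^2=\eps N(1-\varpi/\psi).
\end{equation}
All derivatives of $a$ and $b$ are $O(n)$. Differentiate \eqref{w} once and twice in space. Up to $\eps$ times null terms, we get
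\begin{align*}
|\mathcal P\xi|&\le Cn(|\xi|+|\xi|^2+|H|),\\
|\mathcal PH|&\le C|H|^2+Cn(|\xi|+|\xi|^2+|H|+|\xi||H|+|\nabla H|).
\end{align*}
Next, expand $\Div(\psi|\xi|^2\xi)\simeq0$ and $\Div(\psi|\xi|^4\xi)\simeq0$, and use Young's inequality. This gives
\begin{equation}\label{parts}
\psi|\xi|^4\preceq C\psi|H|^2,\qquad \psi|\xi|^6\preceq C\psi|\xi|^2|H|^2.
\end{equation}

We have $\mathcal P|\xi|^2=2a|H|^2+2\xi\cdot\mathcal P\xi$, so \eqref{P} implies
\[
\psi|H|^2\preceq C\psi n(|\xi|^2+|\xi|^3+|\xi||H|).
\]
Young's inequality, \eqref{parts} and $n\le C$ yield \eqref{four}.

Similarly, $\mathcal P|\xi|^4\ge4a|\xi|^2|H|^2+4|\xi|^2\xi\cdot\mathcal P\xi$ implies
\[
\psi|\xi|^2|H|^2\preceq C\psi n(|\xi|^4+|\xi|^5+|\xi|^3|H|).
\]
By the same absorption argument,
\begin{equation}\label{mid}
\psi(|\xi|^6+|\xi|^2|H|^2)\preceq C\psi n^3.
\end{equation}

Finally, \eqref{P} with $X=|H|^2$ and the relation $\Div(\psi|H|H\xi)\simeq0$ give
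\begin{align*}
\psi|\nabla H|^2&\preceq C\psi|H|^3+C\psi n|H|(|\xi|+|\xi|^2+|H|+|\xi||H|+|\nabla H|),\\
\psi|H|^3&\preceq C\psi(|\xi|^2|H|^2+|\xi||H||\nabla H|).
\end{align*}
Add a large multiple of the second inequality to the first. Young's inequality and $n\le C$ lead to
\[
\psi(|H|^3+|\nabla H|^2)\preceq C\psi(n^3+|\xi|^6+|\xi|^2|H|^2+n|\xi||H|).
\]
Since $Cn|\xi||H|\le\gamma n^2+C_\gamma|\xi|^2|H|^2$, estimate \eqref{six} follows from \eqref{mid}.
\end{proof}

Call $X$ an \emph{error} if
\[
\pm X\preceq\frac CL\psi n^2+C_L\psi n^3,
\]
and write $X\approx X'$ if $X-X'$ is an error. The following quantities are errors:
\begin{equation}\label{errors}
\begin{gathered}
O_L(\psi Y),\qquad\psi n\,\E,\qquad|\nabla^2\psi|\,\E,\qquad O_L(n|\nabla^3\psi|),\\
O_L\big(n^{5/3}(\psi n+|\nabla\psi|+|\nabla^2\psi|)\big).
\end{gathered}
\end{equation}
For the first, choose $\gamma$ small in \eqref{six}. For the others, note that $|\nabla^j\psi|\le C\psi Y^{j/6}$ for $j\le3$. Apply Young's inequality in the form
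\[
n^{8/3}+n^{5/3}Y^{1/6}+nY^{1/2}+n^{5/3}Y^{1/3}\le\gamma n^2+C_\gamma(n^3+Y).
\]
This leaves only $|\nabla^2\psi|\,O(n/L)$, which is an error by \eqref{four}.

The next lemma shows that the weighted dissipation controls $\psi n^2$.

\begin{lem}\label{shift}
$\psi n^2\preceq C\psi(\bar d+|\nabla U|^2)+{}$error.
\end{lem}

\begin{proof}
By \eqref{w}, $|\partial w|\le C(|\xi|+|\xi|^2+|H|)+\eps N/\inf\varpi$. Hence $(2L|\partial w|-1)_+\le C_LY$ for small $\eps$. For $h\in\R^4$ with $|h|\le2L$, Gronwall's inequality along a segment gives
\[
\psi(z-h)\le e\,\psi(z)+C_L\int_0^1(\psi Y)(z-\tau h)\dd\tau.
\]
Let $X$ be null with $0\le X\le C$. Multiply by $X(z)$ and translate. Translation changes $\chi(\eps z)$ only by $O_{L,\chi}(\eps)$, so
\[
\psi\,X(\cdot+h)\preceq e\,\psi X+C_L\psi Y,
\]
uniformly in $h$. Average this over $h\in B_{2L}$ with $X=d+|\nabla U|^2$, and use \eqref{korn}. The result is the claim with $d$ in place of $\bar d$. Taking $X=d(\cdot-h)$ and averaging against the mollifier gives $\psi d\preceq e\,\psi\bar d+C_L\psi Y$, which completes the proof.
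\end{proof}

We now dispose of the terms that are linear in the distance from equilibrium.

\begin{lem}\label{linear}
Let $a=a(U)$ and $b=b(U)$ be $C^1$ scalar functions of the state, independent of $L$. Let $G=O_L(n)$ and $\mathsf T=bS+\E$ be $C^1$ fields. Then
\[
a\nabla\psi\cdot D_tG\approx0,\qquad a(\Div u)D_t\psi\approx0,\qquad a\nabla\psi\cdot\Div\mathsf T\approx0.
\]
\end{lem}

\begin{proof}
In each integration by parts below, a derivative falling on $a$, $b$ or the velocity in $D_t$ produces $O_L(n^2|\nabla\psi|)$. This is an error by \eqref{errors}.

Up to $\eps$ times bounded terms, \eqref{adjoint} gives
\[
D_t\psi=-\frac k\rho\Delta\psi+O(n|\nabla\psi|),\qquad
D_t\nabla\psi=O(|\nabla^3\psi|+n|\nabla^2\psi|+n|\nabla\psi|).
\]
Hence $a\nabla\psi\cdot D_tG\approx-aG\cdot D_t\nabla\psi\approx0$, which is the first claim.

The continuity equation implies $\nabla\Div u=-D_t\nabla\log\rho+O(n^2)$. The first claim, with $G=\nabla\log\rho$, shows that $a\nabla\psi\cdot\nabla\Div u\approx0$. Integrating by parts, we find
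\[
a\Delta\psi\Div u\approx0,\qquad a\nabla^2\psi:\nabla u\approx0
\]
for every coefficient $a(U)$. The first of these relations proves the second claim. Together they give $a\nabla^2\psi:S\approx0$. Therefore
\[
a\nabla\psi\cdot\Div\mathsf T\approx-a\nabla^2\psi:(bS+\E)\approx0.\qedhere
\]
\end{proof}

The Prandtl number enters in the following proposition.

\begin{prop}\label{key}
There are $L$, $\delta$ and $C$, depending only on $\K$, such that
\[
\mathcal I:=\rho\psi D_ty+k\nabla y\cdot\nabla\psi\ \succeq\ -C\,\mathbf 1_{\Sigma_\eps}(\eps z).
\]
\end{prop}

\begin{proof}
Let $W=\psi e^{-s/10}$ and $\tau=\log\theta$. Then
\begin{equation}\label{I1}
\mathcal I=W\rho D_ts+k\nabla s\cdot\nabla W+\tfrac1{10}kW|\nabla s|^2.
\end{equation}
By Lemma~\ref{prandtl} we can fix $0<\alpha\le1/10$ with $2(1-\alpha)\mu>k$.

\medskip\noindent\textbf{Step 1: The entropy balance.}
Theorem~\ref{closure}(iii) gives
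\[
\rho D_ts+\Div\frac q\theta=-\frac{\Pi:\nabla u}\theta-\frac{q\cdot\nabla\theta}{\theta^2}
=\frac{2\mu}\theta|S|^2+\kappa|\nabla\tau|^2+n\E.
\]
Add $1-\alpha$ times this identity to $\alpha$ times \eqref{Hbar}, and multiply by $W$. The term $W\partial\cdot r\simeq-r\cdot\partial W$ is an error, by \eqref{adjoint} and \eqref{errors}. Thus
\begin{equation}\label{I2}
W\rho D_ts\succeq\frac{q\cdot\nabla W}\theta+(1-\alpha)W\Big(\frac{2\mu}\theta|S|^2+\kappa|\nabla\tau|^2\Big)+\alpha W\bar d+\text{error}.
\end{equation}
We have $\nabla W=e^{-s/10}\nabla\psi+O(\psi n)$. Use \eqref{burnett} and Lemma~\ref{linear} for the first part, and $q+\kappa\nabla\theta=\E$ for the second. This shows that $q\cdot\nabla W/\theta\approx-\kappa\nabla\tau\cdot\nabla W$. Since $\log p=\frac52\tau-s$ and $\kappa=\frac52k$,
\begin{equation}\label{I3}
\frac{q\cdot\nabla W}\theta+k\nabla s\cdot\nabla W\approx-k\nabla W\cdot\nabla\log p.
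\end{equation}

\medskip\noindent\textbf{Step 2: The pressure term.}
Let $\Phi=kW/\theta$. Because $k/\theta$ is a constant multiple of $\theta^{-1/2}$,
\begin{equation}\label{I4}
-k\nabla W\cdot\nabla\log p=-\frac{\nabla p\cdot\nabla\Phi}\rho-\frac12kW\nabla\tau\cdot\Big(\frac52\nabla\tau-\nabla s\Big).
\end{equation}
Divide the momentum equation by $\rho$ and take its divergence:
\[
D_t\Div u+|S|^2-|\Omega|^2+\frac13(\Div u)^2+\Div\frac{\nabla p+\Div\Pi}\rho=0.
\]
Multiplying by $\Phi$ and integrating by parts gives
\[
-\frac{\nabla p\cdot\nabla\Phi}\rho\simeq\Phi\Big(|\Omega|^2-|S|^2+\frac23(\Div u)^2\Big)+(\Div u)D_t\Phi+\frac{\nabla\Phi\cdot\Div\Pi}\rho.
\]
The last term is an error, by Lemma~\ref{linear} with $\mathsf T=\Pi$ and by $\Div\Pi=\E$. From \eqref{balance} we have $D_ts=\E$ and $D_t\tau=-\frac23\Div u+\E$. Hence
\[
D_t\Phi=\frac k\theta e^{-s/10}D_t\psi+\Phi\Big(\frac13\Div u+\E\Big).
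\]
Another application of Lemma~\ref{linear} yields
\begin{equation}\label{I5}
-\frac{\nabla p\cdot\nabla\Phi}\rho\approx\Phi\big(|\Omega|^2-|S|^2+(\Div u)^2\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Coercivity.}
Combining \eqref{I1}--\eqref{I5}, we obtain
\begin{align*}
\mathcal I\succeq{}&\alpha W\bar d+\frac W\theta\Big[\big(2(1-\alpha)\mu-k\big)|S|^2+k|\Omega|^2+k(\Div u)^2\Big]\\
&+kW\Big[\Big(\frac54-\frac52\alpha\Big)|\nabla\tau|^2+\frac12\nabla\tau\cdot\nabla s+\frac1{10}|\nabla s|^2\Big]+\text{error}.
\end{align*}
The first bracket is positive definite in $\nabla u$. The second is positive definite in $(\nabla\tau,\nabla s)$, because $\frac54-\frac52\alpha\ge1$ and $\frac1{10}>\frac1{16}$. The main terms are therefore at least $c\psi(\bar d+|\nabla U|^2)$. By Lemma~\ref{shift},
\[
\mathcal I\succeq\psi n^2\Big(c-\frac CL-C_Ln\Big).
\]
Fix $L$ so that $C/L\le c/2$. Since $\psi\le1$ and $n\le C$, there is $n_0>0$, depending only on $\K$, with $\mathcal I\succeq-C\mathbf 1_{\{n>n_0\}}$.

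By \eqref{small}, there are $R$ and $d_0>0$ such that $n>n_0$ implies $\Av_Rd\ge2d_0$. By \eqref{h2}, we can choose $\delta$ so that $d\le d_0$ whenever $\eps z\notin\Sigma_\eps$. As $d$ is bounded, it follows that
\[
\mathbf 1_{\{n>n_0\}}\le C\Av_R\big(\mathbf 1_{\Sigma_\eps}(\eps\,\cdot)\big)\simeq C\,\mathbf 1_{\Sigma_\eps}(\eps\,\cdot).
\]
The last relation holds because the indicator is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{limit}, only \eqref{mainineq} remains to be shown. We work along a subsequence for which the limit \eqref{layer} exists.

The assumption on $Z$ says that it is concave and nondecreasing as a function of $y$. Up to a constant, it is thus a superposition of the functions
\[
Z_\ell=\min\{y-\ell,0\},\qquad \ell\in y(I),
\]
with a nonnegative measure of mass at most $C\Lip(Z)$. It suffices to prove $\sigma_{Z_\ell}\ge-C\lambda$ for each $\ell$.

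Given $N$, choose $\varpi$ so that $\varpi(y)(y-\ell)\le Z_\ell+N^{-2}$ on $y(I)$. Since $0\le\psi\le1$, the function
\[
\Xi_\eps=\rho\big(\psi(y-\ell)-Z_\ell\big)
\]
is nonnegative and bounded by $C$. Equation \eqref{adjoint} and Proposition~\ref{key} give
\begin{align*}
\partial_t\big(\rho\psi(y-\ell)\big)+\Div\big(\rho u\psi(y-\ell)\big)
&\simeq\mathcal I+\eps N\rho(\psi-\varpi)(y-\ell)\\
&\succeq-C\,\mathbf 1_{\Sigma_\eps}(\eps z)+\eps N\Xi_\eps-C\eps/N.
\end{align*}

Return to the original variables. The difference $U-V$ is null because $o\le Ln$, so the averaged states also generate $\nu$. Along a subsequence, $\Xi_\eps$ and $u\Xi_\eps$ converge weakly* to functions $\Xi_N\ge0$ and $J_N$ with $|J_N|\le C\Xi_N$. In the limit,
\begin{equation}\label{last}
\sigma_{Z_\ell}+\partial_t\Xi_N+\Div J_N\ge N\Xi_N-C\lambda-C/N.
\end{equation}
The left side is bounded in the sense of distributions, uniformly in $N$. Testing \eqref{last} thus shows that $\Xi_N=O(1/N)$ in $L^1_{\rm loc}$. Drop the term $N\Xi_N$ and let $N\to\infty$.
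\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimum}]
We may assume $\underline s\in I$. The function
\begin{equation}\label{corner}
Z(s)=\min\{0,\ e^{-\underline s/10}-e^{-s/10}\}
\end{equation}
is allowed in Theorem~\ref{main}, and $-\rho Z(s)$ is comparable to $(\underline s-s)_+$ on $\mathcal V$. Integrate \eqref{mainineq} over $(t',t)\times\T^3$ and let $t'\downarrow0$, using \eqref{initial}. This proves \eqref{quant}. If $\sigma_Z\ge0$, the same argument gives $s\ge\underline s$.

In case (a), the inequality $\sigma_Z\ge0$ is \eqref{mainineq}. The map $f\mapsto M_f$ is uniformly continuous on $\K$ in the $L^1$ norm. Hence $\Sigma_\eps$ is a null set when $\delta'$ is small.

In case (b), let $J$ be the rectifiable set. By \eqref{mainineq}, $\sigma_Z$ is a Radon measure that is nonnegative off $J$. If a bounded vector field has measure divergence, the restriction of this measure to $J$ is the jump of the normal trace times $\mathcal H^3$ \cite[Section~3]{ACM}. In particular, the mass flux $j$ through $J$ is the same on both sides, and on $J$
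\[
\sigma=j(s^+-s^-)\mathcal H^3,\qquad \sigma_Z=j\big(Z(s^+)-Z(s^-)\big)\mathcal H^3.
\]
The first measure is nonnegative and $Z$ is nondecreasing, so the second is nonnegative too.
\end{proof}

\section{The case of a gas that cools itself}\label{sec:ex}

The solution in Theorem~\ref{example} spends part of its kinetic energy to split an isentropic gas into a hot and a cold phase. We use the convex integration method of De Lellis and Sz\'ekelyhidi \cite[Section~4]{DLS} in the following local form; see \cite[Chapter~5]{Mk} for the formulation on space-time domains with fixed density.

\begin{lem}\label{ci}
Let $\mathcal O\subset\R^4$ be a bounded Lipschitz domain, and let $\rho,e>0$ be constants. Let $(m^\circ,\mathbb U^\circ)\in C^1(\overline{\mathcal O})$, with $\mathbb U^\circ$ symmetric and trace-free, solve
\begin{equation}\label{lin}
\Div m=0,\qquad\partial_tm+\Div\mathbb U=0.
\end{equation}
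Suppose that $m^\circ\otimes m^\circ/\rho-\mathbb U^\circ<\frac23e\,\mathbb I$. Then there is a bounded solution $(\tilde m,\tilde{\mathbb U})$ of \eqref{lin} on $\R^4$, vanishing outside $\mathcal O$ and with $\tilde{\mathbb U}$ symmetric and trace-free, such that $m=m^\circ+\tilde m$ satisfies
\[
m\otimes m/\rho=\mathbb U^\circ+\tilde{\mathbb U}+\tfrac23e\,\mathbb I\quad\text{a.e.~in }\mathcal O.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{example}]
We work on $(-1,1)\times\T^3$ and shift time at the end.

\medskip\noindent\textbf{Step 1: Unmixing.}
This step is a variant of Depauw's construction \cite{De}. Let $\operatorname{sq}(r)=\operatorname{sign}\sin2\pi r$ and $l=2^{-j}$. Start with the pattern $\operatorname{sq}(x_1/l)$ and displace it in the direction $e_1$ by $\frac l4\operatorname{sq}(2x_2/l)$. Up to a translation, the result is $\operatorname{sq}(x_1/l)\operatorname{sq}(2x_2/l)$. Displace this pattern in the direction $e_2$ by $\frac l8\operatorname{sq}(x_1/l)$. Up to a translation, we obtain $\operatorname{sq}(2x_2/l)$. The process can now be repeated with the axes exchanged and $l$ halved.

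Perform each displacement smoothly, from rest to rest, in time $\sqrt l$. Start at a large index $j_0$, and run the process backwards so that the steps accumulate as $t\downarrow0$. This gives a divergence-free field $u^\circ$ and a function $\beta$ with
\[
\partial_t\beta+\Div(\beta u^\circ)=0\quad\text{on }(-1,1)\times\T^3.
\]
For $t<0$ both vanish. For $t>0$ the function $\beta$ takes each of the values $\pm1$ on half of the torus. After the last displacement we set $u^\circ=0$. The equation holds across $t=0$ because $\beta(t)\rightharpoonup0$.

Set $\rho=1+a\beta$ and $m^\circ=\rho u^\circ$. During a displacement along $e_1$ we have $u^\circ=b(t,x_2)e_1$, with $b=O(\sqrt l)$ and $\partial_tb=O(1)$, and
\[
\partial_t(\rho b)+\partial_1(\rho b^2)=a\beta\,\partial_tb+\partial_tb=\partial_1g_1+\partial_2g_2.
\]
Here $g_1$ and $g_2=g_2(t,x_2)$ are periodic primitives of size $O(l)$. They exist because $\beta$ has zero mean in $x_1$ and $b$ has zero mean in $x_2$. Put
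\[
\mathbb U^\circ=(\rho b^2-g_1)(e_1\otimes e_1-e_3\otimes e_3)-g_2(e_1\otimes e_2+e_2\otimes e_1).
\]
Define $\mathbb U^\circ$ analogously for displacements along $e_2$, and let it vanish at all other times. Then $\partial_tm^\circ+\Div\mathbb U^\circ=0$ on the whole domain, and $|m^\circ|^2+|\mathbb U^\circ|\le C2^{-j_0}$.

\medskip\noindent\textbf{Step 2: Pressure and kinetic energy.}
For $t>0$, set $p=1$ and $e=a^2$. For $t<0$, define $p$ and $e$ by
\[
\tfrac32\log p=s_0:=-\tfrac54\big[(1+a)\log(1+a)+(1-a)\log(1-a)\big],\qquad e=a^2+\tfrac32(1-p).
\]
Then $E=e+\frac32p$ is constant, $s_0=O(a^2)$, and $a^2\le e\le Ca^2$. Since $s=\frac32\log p-\frac52\log\rho$, there is a constant $c_a$ such that
\begin{equation}\label{affine}
\rho s=s_0+c_a\beta\quad\text{on }(-1,1)\times\T^3.
\end{equation}

Up to a null set, the domain is a countable disjoint union of Lipschitz domains swept out by moving boxes. On each of them $\rho,p,e$ are constant, and $(m^\circ,\mathbb U^\circ)$ is smooth up to the boundary and solves \eqref{lin}. For $j_0$ large, Lemma~\ref{ci} applies on each piece. Let $(\tilde m,\tilde{\mathbb U})$ be the sum of the resulting perturbations, and put $u=u^\circ+\tilde m/\rho$. The sum is bounded, and $\frac12\rho|u|^2=e$ almost everywhere.

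\medskip\noindent\textbf{Step 3: Verification.}
We have $\Div(g\tilde m)=0$ for every bounded function $g$ that is constant on each piece. Taking $g=1$ gives the continuity equation. Taking $g=s$ and using \eqref{affine} gives $\sigma=0$. Taking $g=1/\rho$ gives $\Div u=0$. This implies the energy equation, since $E$ is constant and $p$ depends only on time. The momentum equation holds because
\[
\rho u\otimes u+p\,\mathbb I=\mathbb U^\circ+\tilde{\mathbb U}+\tfrac23E\,\mathbb I.
\]

The momentum has a weakly continuous representative. Take as initial time some $t_0\in(-1,0)$ at which $\frac12|u|^2=e$ almost everywhere. The datum has entropy $s_0$. It is attained strongly in $L^2$, as an essential limit, because the norms converge. For $t>0$ and small $a$, the dense phase has entropy
\[
-\tfrac52\log(1+a)\le s_0-a.
\]

Suppose a bounded kinetic sequence generated this solution. Then $\sigma=0$ would force $\lambda=0$. By Theorem~\ref{main}, $\int\rho Z(s)\dd x$ would be nondecreasing for the function \eqref{corner} with $\underline s=s_0$. But this integral is zero for $t<0$ and negative for $t>0$. Theorem~\ref{nsf} gives the same contradiction for vanishing viscosity sequences.
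\end{proof}

\begin{rem}
The obstruction persists when entropy is produced. Lower $s_0$ by $Ka^2$ in Step~2, with $K>0$ fixed. The resulting solution is admissible and produces total entropy $Ka^2$, whereas $\int(s_0-s)_+\dd x$ is still of order $a$. For fixed $\K$ and $K$, Theorem~\ref{main} excludes it once $a$ is small.
\end{rem}

\section{Vanishing viscosity sequences}\label{sec:nsf}

The Navier--Stokes--Fourier system of a monoatomic gas is
\begin{equation}\label{NSF}
\partial_tV_\eps+\Div\big(F(V_\eps)+\eps\mathcal J_\eps\big)=0,\qquad
\mathcal J=-\big(0,\ 2\mu S,\ 2\mu Su+\kappa\nabla\theta\big).
\end{equation}
Let $\mu$ and $\kappa$ be arbitrary positive multiples of $\sqrt\theta$. A \emph{bounded vanishing viscosity sequence} is a sequence of classical solutions, with $\eps\to0$, that take values in a fixed compact convex set $\mathcal V$ of states with $\rho,\theta>0$ and satisfy $\eps|\nabla V_\eps|\le C$. The gradient bound allows viscous shock layers. Layer measures are defined as in \eqref{layer}, with
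\[
\Sigma_\eps=\{\eps(|S_\eps|+|\nabla\theta_\eps|)>\delta\}.
\]

\begin{theo}\label{nsf}
Suppose that $\Pra=5\mu/(2\kappa)>1/2$. Then Theorem~\ref{main} holds for bounded vanishing viscosity sequences, with constants depending on the bounds and on $\mu,\kappa$. If $V_\eps(0)\to V_0$ in $L^1$ and $s(V_0)\ge\underline s$, then \eqref{quant} holds. The remaining conclusions of Theorem~\ref{minimum} hold if, in addition, $\lambda=0$ or condition~(b) is satisfied.
\end{theo}

\begin{proof}
Rescale to $\eps=1$, and let $d=2\mu|S|^2/\theta+\kappa|\nabla\log\theta|^2$ be the entropy production of the unaveraged solution $V$. It is bounded, it is comparable to $|S|^2+|\nabla\theta|^2$, and $|\mathcal J|\le C\sqrt d$. The entropy balance gives \eqref{total} and Lemma~\ref{limit} as before. Section~\ref{sec:proof} uses only these facts, the inequality $2\mu>k$, and Theorem~\ref{closure}. We check the latter.

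Statement (i) and estimate \eqref{comm} are unchanged. The projection of $(\partial_t+v\cdot\nabla)\log M_V$ onto the collision invariants depends linearly on $\partial_tV+\Div F(V)=-\Div\mathcal J$. By \eqref{logM}, $\mathcal A\Lambda$ is therefore a linear combination of $S$, $\nabla\theta$ and $\Div\mathcal J$, with coefficients smooth in $V$. Since $\nabla V$ is bounded, the product rule gives \eqref{AL}. Statement (ii) follows as before.

Define $\Pi$ and $q$ by
\[
(0,\ \Pi,\ \Pi u+q)=\overline{F(V)}-F(U)+\bar{\mathcal J},
\]
where $u$ again belongs to $U$. Then \eqref{balance} holds, and $\partial\Pi,\partial q=\E$ by \eqref{comm}. Freezing the coefficients of $\mathcal J$ at $U(z)$ changes $\bar{\mathcal J}(z)$ by $O(o\,(\Av_{2L}d)^{1/2})=O_L(n^2)$. Apply \eqref{comm} to the velocity and the temperature. We obtain
\[
\Pi=-2\mu S+O_L(n^2),\qquad q=-\kappa\nabla\theta+O_L(n^2).
\]
This is (iii) with $G=0$ and $\mathsf T=0$. The same two estimates, applied to the mollified entropy balance, give (iv) with $r=O_L(n^2)$.
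\end{proof}

\begin{rem}
Our conditions are necessary, and we do not claim that they characterize hydrodynamic limits. They also rest on the uniform bounds, which are not known for general data.

Two further questions remain open. The first is whether $\lambda$ can be removed from \eqref{mainineq}. The proof gives no sign in layers that are far from equilibrium and are not classical shocks. The second is whether the threshold $1/2$ in Theorem~\ref{nsf} is optimal. Below it, the quadratic form in Proposition~\ref{key} is negative on pure strain, but we have not constructed a sequence whose limit violates the minimum principle.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{ACM} L.~Ambrosio, G.~Crippa, S.~Maniglia, Traces and fine properties of a $BD$ class of vector fields and applications. \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005).

\bibitem{BG} C.~Bardos, F.~Golse, Diff\'erents aspects de la notion d'entropie au niveau de l'\'equation de Boltzmann et de Navier--Stokes. \emph{C. R. Acad. Sci. Paris} 299 (1984).

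\bibitem{BD} F.~Bouchut, L.~Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel. \emph{Rev. Mat. Iberoam.} 14 (1998).

\bibitem{BFH} D.~Breit, E.~Feireisl, M.~Hofmanov\'a, Dissipative solutions and semiflow selection for the complete Euler system. arXiv:1904.00622.

\bibitem{BF1} J.~B\v rezina, E.~Feireisl, Measure-valued solutions to the complete Euler system. arXiv:1702.04870.

\bibitem{BF2} J.~B\v rezina, E.~Feireisl, Measure-valued solutions to the complete Euler system revisited. arXiv:1710.10751.

\bibitem{Ca} R.~Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation. \emph{Comm. Pure Appl. Math.} 33 (1980).

\bibitem{CIP} C.~Cercignani, R.~Illner, M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}. Springer, 1994.

\bibitem{CFKW} E.~Chiodaroli, E.~Feireisl, O.~Kreml, E.~Wiedemann, $\mathcal A$-free rigidity and applications to the compressible Euler system. \emph{Ann. Mat. Pura Appl.} 196 (2017).

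\bibitem{CKK} M.~Choe, M.-J.~Kang, C.~Kim, Hydrodynamic limit of the Boltzmann equation toward generic Riemann solutions with shocks. arXiv:2605.24392.

\bibitem{CET} P.~Constantin, W.~E, E.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{DLS} C.~De Lellis, L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{De} N.~Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003).

\bibitem{DV} L.~Desvillettes, C.~Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation. \emph{Invent. Math.} 159 (2005).

\bibitem{Ev} L.~C.~Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).

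\bibitem{GW} D.~Gallenm\"uller, E.~Wiedemann, Which measure-valued solutions of the monoatomic gas equations are generated by weak solutions? \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{GD} \emph{Gas dynamics from the Boltzmann equation}. Preprint, arXiv:2612.37304.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler, C.~Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{GP} J.-L.~Guermond, B.~Popov, Viscous regularization of the Euler equations and entropy principles. \emph{SIAM J. Appl. Math.} 74 (2014).

\bibitem{Gu} Y.~Guo, The Boltzmann equation in the whole space. \emph{Indiana Univ. Math. J.} 53 (2004).

\bibitem{Ha} A.~Harten, On the symmetric form of systems of conservation laws with entropy. \emph{J. Comput. Phys.} 49 (1983).

\bibitem{HWWY} F.~Huang, Y.~Wang, Y.~Wang, T.~Yang, The limit of the Boltzmann equation to the Euler equations for Riemann problems. \emph{SIAM J. Math. Anal.} 45 (2013).

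\bibitem{HFM} T.~Hughes, L.~Franca, M.~Mallet, A new finite element formulation for computational fluid dynamics: I. \emph{Comput. Methods Appl. Mech. Engrg.} 54 (1986).

\bibitem{Le} D.~Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations. arXiv:2611.23902.

\bibitem{Li} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}. Oxford University Press, 1998.

\bibitem{MW} V.~M\'acha, E.~Wiedemann, A note on measure-valued solutions to the full Euler system. arXiv:2009.14255.

\bibitem{Ma} L.~M.~Mack, The compressible viscous heat-conducting vortex. \emph{J. Fluid Mech.} 8 (1960).

\bibitem{Mk} S.~Markfelder, \emph{Convex Integration Applied to the Multi-Dimensional Compressible Euler Equations}. Lecture Notes in Math. 2294, Springer, 2021.

\bibitem{Ne} J.~Ne\v cas, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives. In \emph{\'Equations aux d\'eriv\'ees partielles}, Presses Univ. Montr\'eal, 1966.

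\bibitem{SW} L.~Sz\'ekelyhidi Jr., E.~Wiedemann, Young measures generated by ideal incompressible fluid flows. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{Ta} E.~Tadmor, A minimum entropy principle in the gas dynamics equations. \emph{Appl. Numer. Math.} 2 (1986).

\bibitem{Yu} S.-H.~Yu, Hydrodynamic limits with shock waves of the Boltzmann equation. \emph{Comm. Pure Appl. Math.} 58 (2005).

\end{thebibliography}
\end{document}
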